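# The sharp threshold for jigsaw percolation on random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás, Cooley, Kang and Koch determined the threshold for $j$-jigsaw percolation on two random $k$-uniform hypergraphs up to a constant factor. We prove that this threshold is sharp and find its constant for all $1\le j<k$. Above it, the only obstruction to percolation is that one colour may be disconnected. For $j\ge3$, percolation occurs strictly later than the appearance of clusters of polynomial size.

## 1. Introduction

Fix $1\le j<k$. In $H=H_k(n,p_1,p_2)$, each $k$-subset of $[n]$ is a red edge (colour 1) with probability $p_1$ and a blue edge (colour 2) with probability $p_2$, all independently. The red and blue copies of a $k$-set are different edges.

The *$j$-jigsaw process* starts with every $j$-subset of $[n]$ in its own cluster. An edge *joins* two clusters if it contains a $j$-set from each. Two clusters merge when edges of both colours join them, and $H$ *percolates* if a single cluster remains. A colour is *$j$-connected* if the process using that colour alone ends with one cluster. Percolation requires both colours to be $j$-connected. We write "whp" for "with probability tending to 1".

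### Previous results

The process on graphs was introduced by Brummitt, Chatterjee, Dey and Sivakoff [5]. For $k=2$, Bollobás, Riordan, Slivken and Smith [4] showed that the threshold for $p_1p_2$ has order $1/(n\log n)$, and Cooley and Gutiérrez [6] extended this to more colours. Cooley, Kapetanopoulos and Makai [8] proved that the two-colour threshold for graphs is sharp and equals $1/(4n\log n)$.

For $k\ge3$, the best result I know of is that of Bollobás, Cooley, Kang and Koch [3]. For some large $c=c(k,j)$:

- whp $H$ does not percolate if $p_1p_2\le 1/(cn^{2k-2j-1}\log n)$;
- whp $H$ percolates if $p_1p_2\ge c/(n^{2k-2j-1}\log n)$ and $\min\{p_1,p_2\}\ge c\log n/n^{k-j}$.

They asked whether the threshold is sharp and what its value is, a question repeated in [8]. They also conjectured that the condition on $\min\{p_1,p_2\}$ can be replaced by $j$-connectedness.

### New results

We answer the question and prove the conjecture.

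**Theorem 1.** *Fix $1\le j<k$ and $\varepsilon>0$, and put*
$$\hat p=\frac{((k-j-1)!)^2}{4\min\{j,2\}\;n^{2k-2j-1}\log n}.$$

1. *If $p_1p_2\le(1-\varepsilon)\hat p$, then whp $H$ does not percolate.*
2. *If $p_1p_2\ge(1+\varepsilon)\hat p$, then whp $H$ percolates if and only if both colours are $j$-connected.*

The case $k=2$ is essentially the theorem of [8]. All cases with $k\ge3$ are new.

Throughout, write
$$h=k-j,\qquad L=\log n,\qquad q_c=\frac{p_cn^{h-1}}{(h-1)!},\qquad \lambda=nq_1q_2 .$$
The relevant range is
$$\lambda=\frac1{4\alpha L}\ \text{ with }\alpha>0\text{ fixed},\qquad nq_1,\ nq_2=\Omega(L).\tag{1}$$
In this range $q_c=O(L^{-2})$ and $\max_c nq_c\ge n^{1/3}$. We put $T=2\alpha L$, so that $\lambda=1/(2T)$.

Theorem 1 places percolation at $\alpha=\min\{j,2\}$. Large clusters appear at $\alpha=j$.

**Theorem 2.** *Assume (1). If $\alpha>j$, then whp all final clusters have size $O(\log n)$. If $\alpha<j$, then whp some cluster has size at least $n^{1-o(1)}$.*

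Here is an informal explanation of the two values. The link of a given $(j-1)$-set percolates on its own with probability about $n^{1-\alpha}$, so such links first appear at $\alpha=j$. To spread further, many of them must share a $(j-2)$-set, and this needs $n^{2-\alpha}$ to be large.

The subcritical proofs in [3, 4, 8] show that no cluster passes a bottleneck of logarithmic size. By Theorem 2, that approach cannot prove Theorem 1 for $j\ge3$. We show instead that percolation forces many tightly linked passages through the bottleneck (Section 2), and that these are jointly unlikely (Section 3). Section 4 treats the supercritical case.

Looking for witnesses of intermediate size goes back to Aizenman and Lebowitz [1]. The exponent $T/2$ for one passage is the one found for graphs in [8], and the tilting in Section 3.3 is in the spirit of the large deviation analysis in [2].

### Tools

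We use the inequalities of Chernoff, Harris and Janson [9]. The last says that no member of a family of edge sets is present with probability at most $e^{-\mu+\Delta}$. Here $\mu$ is the expected number of members present, and $\Delta$ is the expected number of pairs of distinct present members sharing an edge.

We also use the connectedness threshold of Cooley, Kang and Koch [7], due to Erdős and Rényi for $k=2$. Colour $c$ is whp $j$-connected if $p_c\binom nh-jL\to\infty$, and whp not if this quantity tends to $-\infty$.

A partition of the $j$-sets is *stable* if no two classes are joined in both colours. By induction, the clusters always refine every stable partition. For an edge set $F$, let $V(F)$ be its set of vertices and $|F|_c$ its number of edges of colour $c$.

## 2. Certificates for percolation

This section is deterministic.

### 2.1 Supported sets

Fix a family $\mathcal Z$ of $j$-sets, called *seeds*. Other $j$-sets are *free*. For an edge set $E$, let $\sim_c$ be the smallest equivalence relation on $j$-sets that identifies all seeds and identifies any two $j$-sets in a common $c$-edge of $E$.

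- $E$ is *supported* (modulo $\mathcal Z$) if every edge contains two distinct $j$-sets that are equivalent in the other colour.
- $\partial E$ is the family of free $j$-sets lying in edges of $E$. Such a set is *active* if it lies in edges of $E$ of both colours.
- The *components* of $E$ are defined by calling two edges adjacent when they share a free $j$-set.
- A *clump* is a nonempty supported set with one component, in which every edge contains a free $j$-set.

Unions of supported sets are supported. A chain showing $J\sim_cJ'$ can be cut at its first and last seed, so this relation depends only on the components $B$ with $J$ or $J'$ in $\partial B$. In particular, components of supported sets are supported.

**Lemma 3.** *Let $M$ be supported. Let $\mathcal J$ be a family of $j$-sets, possibly including seeds, such that every component of $M$ has an edge containing a member of $\mathcal J$. For each colour $c$, the edges of $M$ can be ordered with the following properties.*

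- *Every edge contains a **base**: a member of $\mathcal J$, or a free $j$-set of an earlier edge.*
- *Call an edge **closed** if it contains a $j$-set, other than its base, that lies in $\mathcal J\cup\mathcal Z$ or in an earlier edge. Call it **open** otherwise. At most $|M|_c$ edges are open.*

*Proof.* Repeatedly choose an edge that has a base, preferring colour $c$.

Let $e$ be an open edge of the other colour. It contains distinct sets $J\sim_cJ'$, and we may assume that $J$ is not its base. Then $J$ is free and lies in no earlier edge. Take a shortest chain
$$J=X_0,\ g_1,\ X_1,\ \dots,\ g_r,\ X_r$$
of $c$-edges $g_i\supset X_{i-1}\cup X_i$ with $X_r\in\mathcal Z\cup\{J'\}$. The sets $X_0,\dots,X_{r-1}$ are free.

No $g_i$ precedes $e$. Otherwise the least such $i$ exceeds 1, and $g_{i-1}$ would have been preferred to $e$. Once $e$ is chosen, all the $g_i$ are chosen before the next edge of the other colour, and the last of them to be chosen is closed.

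So the open edges of the other colour inject into the closed $c$-edges. ∎

### 2.2 Searching for a nucleus

Put
$$r_0=64k,\qquad r_1=2\tbinom kjr_0+2,\qquad C_0=\tbinom kjr_1 .$$
A clump is *small* if it has fewer than $r_0$ edges.

Let $A$ be a clump and $M$ an edge set disjoint from it. A *foot* is an edge of $M$ containing a member of $\partial A$. The *ears* of $M$ are its components when $\mathcal Z\cup\partial A$ is taken as the family of seeds. We call $M$ a *move for $A$* if:

- $1\le|M|\le r_1$ and $A\cup M$ is a clump;
- $M$ has at most two feet;
- $M$ does not consist of two ears with two edges each.

Every ear of a move contains a foot and is supported modulo $\mathcal Z\cup\partial A$.

Fix a total order on all edge sets. The *search* maintains a collection of edge-disjoint *stored* clumps in $H$, initially empty. An edge set is *available* if it lies in $H$ and is disjoint from all stored clumps. There are three kinds of step.

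- **Start.** Store an available clump with between $r_0$ and $r_1$ edges.
- **Merge.** Replace two or three stored clumps by a clump that is their union with at most two available edges and at most one available small clump.
- **Extension.** Replace the clump $A$ produced in the previous step by $A\cup M$, where $M$ is the first available move for $A$.

If two stored clumps share a free $j$-set, we merge them without adding edges. Otherwise we extend if possible. Otherwise we make any possible start or merge. If no step is possible, the search *stalls*.

As soon as a stored clump has at least $T$ active sets or at least $2T$ edges, we stop and output it as a *nucleus*. A nucleus has at most $6T+r_1=O(L)$ edges.

Edges are added only when the stored clumps share no free $j$-sets. Hence any shared free $j$-set lies in the most recently added batch of edges, and one of the clumps sharing it is the latest one. This has two consequences.

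- **(S1)** At any time, at most $C_0$ free $j$-sets are shared between stored clumps.
- **(S2)** If the search stalls, no stored clump has an available move. Indeed, each had none when it was produced, and availability only decreases.

**Lemma 4.** *If the search stalls, there is $E\subset H$, all of whose components are clumps with $O(L)$ edges, with the following properties. Write $J\approx J'$ if both $J\sim_1J'$ and $J\sim_2J'$ hold in $E$.*

*(a) The classes of $\approx$ form a stable partition for $H$.*

*(b) If there is only one class, then $E$ contains every edge of $H$ that contains a free $j$-set.*

*Proof.* Let $E\subset H$ be maximal such that its components are the stored clumps and some further small clumps.

Suppose (a) fails. Then there are classes $P\ne P'$, where $P$ contains no seed, and edges $e_c\supset J_c\cup J_c'$ of colour $c$ with $J_c\in P$ and $J'_c\in P'$. The edges are not both in $E$, since $P\neq P'$. In some colour $J_1$ is not equivalent to a seed, so $J_1$ and $J_2$ are equal or lie in the same component of $E$.

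If (b) fails, let $e_1=e_2$ be a missing edge, let $J_1=J_2$ be a free $j$-set in it, and let $J_1'=J_2'$ be another $j$-set in it.

In either case, let $N$ consist of $e_1,e_2$ and the at most three components $B$ of $E$ for which $\partial B$ contains one of $J_1,J_2,J_1',J_2'$. The relations $J_1\approx J_2$ and $J_1'\approx J_2'$ hold within $N$, as does $J_1\approx J_1'$ in the second case. It follows that $N$ is a clump. If $N$ contained two stored clumps, a merge would be possible.

Suppose that $N$ contains exactly one stored clump $A$, or contains none but shares a free $j$-set with a stored clump $A$. Then $M=N\setminus A$ is nonempty and available, $A\cup M$ is a clump, and only $e_1,e_2$ can be feet. By (S2), $M$ must consist of two ears with two edges each.

Then $e_1,e_2$ lie in different ears, so $J_1,J_2\in\partial A$. The other two edges of $M$ are therefore one-edge components of $E$, containing the distinct free sets $J'_1$ and $J'_2$. But $J_1'\approx J_2'$ forces $J_1'$ to lie in edges of $E$ of both colours, a contradiction.

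So $N$ shares no free $j$-set with a stored clump. The component of $E\cup\{e_1,e_2\}$ containing $N$ is then an available clump with at most $r_1$ edges. It either permits a start or contradicts the maximality of $E$. ∎

With no seeds, the classes in Lemma 4 have size $O(L)$. Hence:

$$\text{if the search with no seeds stalls, all final clusters have size }O(L).\tag{2}$$

### 2.3 Repeating the search

Let $j\ge3$, and let $K$ be a constant chosen later. A *hub* of a nucleus $O$ is a $(j-1)$-set contained in at least $\sqrt L$ of the $j$-sets lying in edges of $O$. A nucleus has $O(\sqrt L)$ hubs. The *germs* of $O$ are its hubs and all $j$-sets lying in its edges. We say that $O$ *covers* a set if one of its edges contains that set.

Run the search repeatedly, each time from an empty collection. The seeds are the $j$-sets that contain a germ of an earlier nucleus. Stop when some $(j-2)$-set $R$ is covered by $K+1$ nuclei. The nuclei are edge-disjoint, because every edge of a clump contains a free $j$-set.

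*If $H$ percolates and every $j$-set lies in at least $L^2$ edges, then such an $R$ is reached.* Before that point there are at most $Kn^{j-2}$ nuclei and $O(n^{j-1}\sqrt L)$ seeds, so some $j$-set is free. If a search stalled, Lemma 4 would put all edges containing this $j$-set in one clump with $O(L)$ edges, which is impossible.

For each seed lying in an edge of $O$, call the earliest nucleus with a germ inside that seed a *parent* of $O$. A nucleus has $O(L)$ parents. Define ancestors accordingly, counting a nucleus as its own ancestor.

If some nucleus has more than $K$ ancestors, take all ancestors of the first such nucleus. Otherwise take all ancestors of the $K+1$ nuclei covering $R$. We call the resulting family a *multiple certificate*. It has $s$ members with $K<s=O(L)$, and it covers each $(j-2)$-set at most $K+1$ times.

For any $j\ge1$, a *single certificate* is one nucleus found with no seeds. In this case $s=1$.

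For an edge set $F$, put
$$x_c(F)=|V(F)|-(h-1)|F|-|F|_c .$$

**Lemma 5.** *Let $F$ be the union of a certificate and $c$ a colour. Then $x_c(F)\le j$ for a single certificate, and $x_c(F)\le j+2s$ for a multiple certificate.*

*Proof.* For a single certificate, apply Lemma 3 starting from one $j$-set. An open edge adds at most $h$ vertices, and a closed edge adds at most $h-1$.

For a multiple certificate we expose vertices by a recursive procedure $\mathrm{Place}(O,Q)$. Here $Q$ is an already exposed set of at most $j$ vertices. It lies in an edge $e^*$ of $O$ and contains no germ of a nucleus earlier than $O$. Seeds below are those of the search that found $O$.

- If $e^*$ contains no seed, expose a $j$-set $J$ with $Q\subset J\subset e^*$. Otherwise expose $e^*$ and let $J\subset e^*$ be free.
- Expose the edges of $O$ in the order given by Lemma 3 with $\mathcal J=\{J\}$.
- Immediately after exposing any edge, consider each seed in it, with its parent $O'$ and a germ $Q'$ of $O'$ inside the seed. If $O'$ has not been placed, call $\mathrm{Place}(O',Q')$.

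These calls are legitimate because $O'$ was chosen earliest. Calls go backwards in time, so a parent that has already been called has been completely exposed.

Allow $h$ new vertices for each open edge and $h-1$ for each closed edge. Allow $j-|Q|$ more for each call, and one more for each edge that triggers a call.

Only edges containing seeds need checking. Such an edge either triggers a call, or contains an already exposed germ. That germ is not contained in the base of the edge, since bases are free. For $e^*$, it is not contained in $Q$. So the allowances suffice.

The edges of $O$ receive at most $(h-1)|O|+|O|_c$ in total. Each recursive call costs at most 2 more, since $|Q'|\ge j-1$.

If the certificate consists of the ancestors of one nucleus $O$, call $\mathrm{Place}(O,\emptyset)$, at cost $j$. Otherwise expose $R$, and call $\mathrm{Place}(O,R)$, at cost 2, for each nucleus $O$ covering $R$ that has not yet been placed. Either way $x_c(F)\le j+2s$. ∎

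## 3. Certificates are unlikely

Assume (1) and write $p=p_1p_2$. Implied constants may depend on all fixed parameters, including $K$.

### 3.1 Records

The *run* of a nucleus is the sequence of steps of its search whose products are contained in it. A run has $O(L)$ steps, since starts and extensions add edges and there are fewer merges than starts.

A *record* lists the nuclei $O_1,\dots,O_s$ of a certificate in order of discovery, together with their runs. We take a union bound over all records that arise from some hypergraph.

Within a record, the seeds for $O_i$ are taken to be those generated by $O_1,\dots,O_{i-1}$ alone. Certificates contain all parents, so this does not change the status of any $j$-set lying in an edge of $O_i$. The following notions then depend only on the record.

At a given step, let $V_0$ be the set of *old* vertices: those in earlier nuclei of the record or in earlier steps of the current run. Then $|V_0|=O(L^2)$.

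At an extension $A\to A\cup M$, we *reject* all moves for $A$ that precede $M$ and have not yet been examined in this run. These moves and $M$ now count as *examined*. The move $M$ itself was not rejected earlier. If it had been, then it was an available move in the actual search at that earlier time, and it preceded the move chosen.

A move $\{e,f\}$ for $A$, with $e$ red and $f$ blue, is *regular* if:

- $J_1=e\cap V_0$ and $J_2=f\cap V_0$ are members of $\partial A$ with $|J_1\cap J_2|=j-1$;
- $e$ and $f$ share exactly one vertex outside $V_0$.

All other moves are *irregular*. Regular moves have three properties.

**(R1)** *The sets $J_1,J_2$ are active in $A$, and the move creates only one new active set.* All germs of earlier nuclei lie in $V_0$, so $e$ and $f$ contain no seeds. Among their $j$-sets, only $J_1$, $J_2$ and $e\cap f$ lie in two edges of $A\cup\{e,f\}$. Support of $e$ and $f$ therefore forces $J_1\sim_cJ_2$ in $A$ for both colours.

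**(R2)** *Each ordered pair $(J_1,J_2)$ accounts for at most $n\binom n{h-1}^2\le\lambda/p$ regular moves.*

**(R3)** *If $H$ produces the record, then no rejected regular move lies in $H$.* Such a pair is still a move with the seeds of the actual search. Both its edges contain members of $\partial A$, so they lie in no other stored clump. If the pair were in $H$, it would be available, contradicting the choice of $M$.

Let $F$ be the union of the nuclei in a record, and let $\mathcal N$ be the set of its rejected regular moves. Different runs contribute different moves, since the edges of a regular move contain seeds for all later runs.

**Lemma 6.** *The probability that $H$ produces a given record is at most*
$$e^{O(s)}\,p_1^{|F|_1}p_2^{|F|_2}(1-p)^{|\mathcal N|}.$$

*Proof.* By (R3) and Harris's inequality, it suffices to bound the probability that no member of $\mathcal N$ lies in $H$. By (R1) and (R2), $\mu=p|\mathcal N|=O(sL)$.

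Fix an edge $g$. If $\{g,g'\}\in\mathcal N$, then $g'$ contains a $j$-set $J$ of some nucleus with $|J\cap g|=j-1$, together with one more vertex of $g$. By the covering bound, only $O(1)$ nuclei can supply $J$. So there are $O(Ln^{h-1})$ choices for $g'$, and
$$\Delta=O\big(\mu L\max_c q_c\big)=O(s).$$
Janson's inequality gives the bound $e^{-\mu+O(s)}=e^{O(s)}(1-p)^{|\mathcal N|}$. ∎

### 3.2 Changing the weights

Lemma 5 lets us replace $n$ by a power of $L$ in the remaining count. By symmetry, consider records with $|F|_1\le|F|_2$.

Let $\nu=L^4$ and $\theta=\nu/n$. Choose a constant $C_1$ with $p_2\le C_1L^{-2}n^{1-h}$. Define $\tilde p_c$ and $\tilde q_c$ by
$$\tilde p_2=C_1L^{-2}\nu^{1-h},\qquad \theta^{2h-1}\tilde p_1\tilde p_2=p,\qquad \tilde q_c=\tilde p_c\nu^{h-1}.$$
Then
$$\tilde q_c=O(L^{-2}),\qquad \nu\tilde q_1\tilde q_2=O(1/L).\tag{3}$$

The *weight* of an edge set $M$, given the old set $V_0$, is
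$$\theta^{|V(M)\setminus V_0|}\,\tilde p_1^{|M|_1}\tilde p_2^{|M|_2}.$$
A regular move has weight exactly $p$. The *mass* of a run, or of an initial part of a run, is the product of the weights of the edge sets added in its steps, multiplied by $1-p$ for each rejected regular move.

We have $p_2=\rho\theta^{h-1}\tilde p_2$ and $p_1=\rho^{-1}\theta^h\tilde p_1$ for some $\rho\le1$. Hence
$$p_1^{|F|_1}p_2^{|F|_2}\le\theta^{-x_1(F)}\cdot\theta^{|V(F)|}\tilde p_1^{|F|_1}\tilde p_2^{|F|_2}.$$
Lemmas 5 and 6 now give
$$\mathbb P(H\text{ produces the record})\le e^{O(s)}n^{x}\prod_{i=1}^s\operatorname{mass}(\text{run of }O_i),\tag{4}$$
where $x=j$ for a single certificate and $x=j+2s$ for a multiple one.

For the next two lemmas, fix the earlier nuclei of a record and consider the next run.

**Lemma 7.**

*(a) For $r\le r_1$, the clumps with $r$ edges have total weight $O(\nu^jL^{-r/4})$ at any step.*

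*(b) In any run, the irregular moves examined have total weight $O(\sqrt L)$, each being weighted when it is examined.*

*Proof.* Summing over one unspecified vertex contributes at most $\theta n+|V_0|+O(1)=O(\nu)$. Given a free base $J$, the sums over $c$-edges containing $J$ are as follows.

| Further condition on the edge | Total weight |
|---|---|
| none | $O(\nu\tilde q_c)$ |
| contains another specified $j$-set | $O(\tilde q_c)$ |
| contains a seed | $O(\sqrt L\,\tilde q_c)$ |

For the third row, the edge contains a germ $\Gamma\not\subset J$. By the covering bound, the germs with $|\Gamma\setminus J|=1$ come from $O(1)$ nuclei. Each of these supplies $O(\sqrt L)$ hubs. Each also supplies $O(\sqrt L)$ such $j$-sets, because $J$ contains no hub. The remaining $O(L^2)$ germs contribute $O(\tilde q_c/\nu)$ each.

Now order a supported set with $a$ red and $b$ blue edges by Lemma 3, where $a+b\le r_1$, so that at most $\min\{a,b\}$ edges are open. There are $O(1)$ patterns of colours, bases and types. Charge $O(\nu\tilde q_c)$ for an open edge and $O(\sqrt L\tilde q_c)$ for a closed one. By (3), the product is $O(\kappa)$, where
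$$\kappa=L^{-\frac12\min\{a,b\}-\frac32|a-b|}.$$
Since $\kappa\le L^{-(a+b)/4}$ and the initial $j$-set contributes $O(\nu^j)$, this proves (a).

For (b), let $O$ be the nucleus of the run. We compute weights using the old set at the end of the run, which only increases them. Members of $\partial A$ are always chosen from the $O(L)$ members of $\partial O$. The bounds below therefore cover all clumps $A$ of the run at once.

We apply Lemma 3 to an ear, modulo $\mathcal Z\cup\partial A$. A foot may now be closed by a member of $\partial A$. This costs $O(L\tilde q_c)$, an extra factor $\sqrt L$.

*Ears with a foot $e$ containing two members of $\partial A$.* The choice of $e$ contributes $O(L^2\tilde q_c)=O(1)$. Apply Lemma 3 to the rest of the ear, treating all $j$-sets of $e$ as seeds too, and starting from those outside $\mathcal Z\cup\partial A$. The total is $O(1)$ for ears with one foot, and $O(\sqrt L)$ for ears with two.

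*Other ears.* Start from a member of $\partial A$ in a foot, chosen in $O(L)$ ways. The first edge incurs no extra factor. The total is $O(L\kappa)$ for one foot and $O(L^{3/2}\kappa)$ for two. Here $\kappa\le L^{-1}$ unless $a=b=1$, when $\kappa=L^{-1/2}$.

Thus ears with one foot have total weight $O(\sqrt L)$, and those that do not have exactly two edges have total weight $O(1)$. By the definition of a move, the moves with two ears have total weight $O(\sqrt L)$.

The same bound holds for moves with one ear, with one exception. The exception consists of a red edge $e$ and a blue edge $f$ that contain members $J_1$ and $J_2$ of $\partial A$, respectively, and share a $j$-set outside $\partial A$. Choosing $J_1,J_2$, then either edge, then the other, gives
$$O(L^2\nu\tilde q_1\tilde q_2)=O(L).$$
This bound gains a factor

- $O(1/L)$ if $J_1=J_2$;
- $O(L^2/\nu)$ if $e\setminus J_1$ or $f\setminus J_2$ contains an old vertex;
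- $O(1/\nu)$ if $e$ and $f$ share two vertices that are not old.

A move with none of these features was regular when it was examined. ∎

### 3.3 The total mass of runs

**Lemma 8.** *For every fixed $\beta<\alpha$ and all large $n$, the possible runs of the next nucleus have total mass at most $n^{-\beta}$.*

*Proof.* For a small constant $\eta>0$, define
$$z(u)=\max\Big\{1,\frac T{u+\eta T}\Big\},\qquad I(v)=\int_0^v\Big(\log z(u)-\frac uT\big(z(u)-1\big)\Big)\,du .$$
The function $z$ is nonincreasing and at most $1/\eta$. Also $1/z(u)\ge u/T$ for $u\le T$, and $z(u)=1$ for $u\ge T$. So $I$ is nondecreasing. As $\eta\to0$,
$$\frac{I(T)}T\to\int_0^1(x-1-\log x)\,dx=\frac12 .$$
Since $T/2=\alpha L$, we can fix $\eta$ so that the constant $I(T)/L$ exceeds $\beta$.

**A potential function.** For $0\le Y\le\lambda v^2$, put
$$\Phi(v,Y)=I(v)+(z(v)-1)(\lambda v^2-Y).$$
We claim that
$$\Phi(v+d,Y)\le\Phi(v,Y)+d\log z(v)\qquad(d\ge0),\tag{5}$$
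$$\Phi(v_1+v_2,Y_1+Y_2)\le\Phi(v_1,Y_1)+\Phi(v_2,Y_2).\tag{6}$$

Inequality (5) holds because $\partial_v\Phi=\log z(v)+z'(v)(\lambda v^2-Y)\le\log z(v)$ almost everywhere.

Since $z$ is nonincreasing, (6) follows from
$$I(v_1)+I(v_2)-I(v_1+v_2)\ge\big(z(v_1+v_2)-1\big)\frac{v_1v_2}T .$$
To prove this, let $0\le u\le v_2$, $a=z(u)$ and $b=z(u+v_1)$. Then $\log(a/b)\ge(a-b)/a\ge(a-b)u/T$, so
$$I'(u)-I'(u+v_1)=\log\frac ab-\frac uT(a-b)+\frac{v_1}T(b-1)\ge\frac{v_1}T\big(z(v_1+v_2)-1\big).$$
Integrating over $u$ proves the claim.

**The potential of a partial run.** Give each clump $A$ of a run a *size* $v_A$, as follows.

- A start has size $C_0$.
- A merge has the sum of the merged sizes, plus $C_0$.
- A regular extension adds 1, and an irregular extension adds $C_0$.

By (S1) and (R1), $v_A$ is at least the number of active sets of $A$ and at least $|A|/2$. So the nucleus has size at least $T$.

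Let $Y_A$ be $p$ times the number of regular moves examined so far by $A$ and by the clumps from which it was built. By (R1) and (R2), $Y_A\le\lambda v_A^2$ at all times. Let $W$ be the total weight of the irregular moves examined so far. Put $B=\eta^{-C_0}$ and
$$\Psi=\sum_{A\text{ current}}\big(\Phi(v_A,Y_A)+(12k+2)\log L\big)-BW .$$

For a fixed partial run, we bound the sum, over all possible next steps, of the factor by which $\operatorname{mass}\cdot e^\Psi$ changes.

**Extensions.** Go through the unexamined moves for the latest clump $A$ in order. At each one, either accept it or reject it and continue. Write $z=z(v_A)$.

For a regular move, examination lowers $\Phi$ by $p(z-1)$. By (5), the factors for rejection and acceptance sum to at most
$$\big((1-p)+pz\big)e^{-p(z-1)}\le1 .$$
For an irregular move of weight $\omega$, they sum to at most $(1+B\omega)e^{-B\omega}\le1$. By induction along the list, all extensions together contribute at most 1.

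**Starts.** Since $\Phi(C_0,0)=O(1)$, Lemma 7(a) bounds their contribution by
$$O\big(\nu^jL^{-r_0/4}L^{12k+2}\big)=O(L^{-2}).$$

**Merges.** There are $O(L^3)$ choices of stored clumps, and the added edges have total weight $O(\nu^{2k+j})$. By (5) and (6), $e^\Psi$ is multiplied by $O(L^{-12k-2})$. Since $3+8k+4j\le12k$, merges contribute $O(L^{-2})$.

Runs have $O(L)$ steps. So the sum of $\operatorname{mass}\cdot e^\Psi$ over all complete runs is at most
$$O(L)\big(1+O(L^{-2})\big)^{O(L)}=O(L).$$
At the end of a run, $\Psi\ge I(T)-O(\sqrt L)$ by Lemma 7(b). The total mass is therefore at most $e^{-I(T)+O(\sqrt L)}\le n^{-\beta}$. ∎

### 3.4 Proof of the subcritical statements

Assume (1) with $\alpha>j$, and choose $\beta\in(j,\alpha)$. By (4) and Lemma 8, the search with no seeds finds a nucleus with probability $O(n^{j-\beta})=o(1)$. Together with (2), this proves the first half of Theorem 2.

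For Theorem 1(1), we may pass to subsequences. If $p_c\binom nh\le L/2$ for some $c$, then whp that colour is not $j$-connected. Otherwise, by monotonicity, we may assume (1) with $\alpha>\min\{j,2\}$. The previous paragraph settles $j\le2$.

Let $j\ge3$. Choose $\beta\in(2,\alpha)$ and $K$ with $K(\beta-2)>j$. By Chernoff's inequality, whp every $j$-set lies in at least $L^2$ edges. On that event, percolation produces a multiple certificate. Apply (4), and then Lemma 8 to each run in turn. The probability of a multiple certificate is at most
$$2\sum_{s>K}e^{O(s)}n^{j+2s-\beta s}=o(1).$$
This proves Theorem 1(1). ∎

## 4. The supercritical case

### 4.1 The process on vertices

In this subsection $j=1$, $k=h+1$ and $q_1\le q_2$. We assume (1), allowing a factor $1+o(1)$ in $\lambda$.

We use a reduction from [3]. Reserve $\lfloor n/3\rfloor$ vertices, and consider only edges with exactly $h-1$ reserved vertices. On the other vertices, these edges induce two independent binomial random graphs with edge probabilities $\Theta(q_c)$. The next lemma combines this with the doubling argument of [4].

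**Lemma 9.** *There is a constant $C$ with the following property. Merge a fixed set $X$ of at least $CL$ vertices in advance. Then whp its cluster reaches size $n/L$, and every vertex outside that cluster is joined to it by a blue edge.*

*Proof.* Set aside half of the blue probability. Take $X_0\subset X$ of size $\lceil CL\rceil$, and use the reduction with reserved vertices outside $X_0$.

Suppose $|X_i|=x\le n/L$. The number of unused vertices joined to $X_i$ in both colours is binomial, with mean
$$\Omega\big(n\min\{1,xq_1\}\min\{1,xq_2\}\big)=\Omega\big(x\min\{\lambda x,\ nq_1,\ n/x\}\big).$$
This is at least $4x$ if $C$ is large. So with probability at least $1-e^{-x/2}$ we can choose $2x$ such vertices to form $X_{i+1}$. Thus whp the cluster reaches size $n/L$.

The blue edges set aside fail to join a given outside vertex to it with probability $\exp(-\Omega(nq_2/L))=o(1/n)$. ∎

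If the conclusion of Lemma 9 holds, then any larger hypergraph whose red part is connected percolates, once $X$ is merged. Indeed, a red edge leaving the cluster always adds another vertex to it.

**Lemma 10.** *For all fixed $C$ and $\beta>\alpha$, and all large $n$, some cluster reaches size $CL$ with probability at least $1-\exp(-n^{1-\beta})$.*

*Proof.* Fix a small $\delta>0$ and a large integer $g$. Put $u_c=\lfloor(1-\delta)gnq_c\rfloor$.

We make $\lfloor n/L^2\rfloor$ attempts. Each attempt discards $O(L)$ vertices, and every edge it exposes contains a vertex that it discards. So each attempt starts with an unexposed hypergraph on $(1-o(1))n$ vertices.

An attempt begins at a vertex $v_0$. By the reduction, with probability at least $L^{-O(1)}$ it is joined in both colours to $2g$ vertices. Split these into $g$-sets $D_1,D_2$, and discard $v_0$.

Now perform stages $i=1,\dots,\lceil CL/g\rceil$. At the start of stage $i$, the sets $D_1,\dots,D_{\max\{i,2\}}$ lie in one cluster. We also have disjoint sets $U_1,U_2$ of other vertices, with $|U_c|=(i-1)u_c$, and every vertex of $U_c$ is joined to the cluster in colour $c$. Their union $U$ has size $O(Lnq_2)=o(n)$.

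Expose the edges with exactly one vertex in $D_i$ and no discarded vertex, and then discard $D_i$. We require two events.

- **(A)** If $i\ge2$, at least $g$ vertices of $U$ receive their missing colour from edges having exactly one vertex in $U$. We take $g$ of them as $D_{i+1}$.
- **(B)** For each $c$, the $c$-edges disjoint from $U$ cover $u_c+g$ further vertices, and these can be chosen distinct for the two colours.

Given these events, we can form $U_1,U_2$ for the next stage. The two events depend on disjoint sets of edges.

Event (B) has probability $1-o(1)$. The number of relevant $c$-edges is binomial with mean $(1+o(1))gnq_c/h\to\infty$, and each has $h$ vertices outside $D_i$. The expected number of their overlaps with other edges of this stage, outside $D_i$, is $O(nq_cq_2)=o(nq_c)$.

In (A), the vertices of $U$ succeed independently, each with probability $(1+o(1))gq_c$, where $c$ is its missing colour. These probabilities sum to $(1+o(1))gx_i$, where
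$$x_i=(1-\delta)(i-1)g/T .$$
Each is $o(1/L)$, so each is negligible compared with the sum.

Put $y_i=\min\{x_i,1\}$ and $\psi(y)=y-1-\log y$. Ignoring some trials if $x_i>1$, we find that stage $i\ge2$ succeeds with probability at least
$$(1-o(1))\,e^{-gy_i}\frac{(gy_i)^g}{g!}\ \ge\ \frac{e^{-g\psi(y_i)}}{3\sqrt g}.$$
Since $\psi$ decreases on $(0,1]$ and $\psi(1)=0$,
$$\sum_{i\ge2}g\psi(y_i)\le\frac T{1-\delta}\int_0^1\psi=\frac{\alpha L}{1-\delta}.$$

Whatever happened before, an attempt therefore succeeds with probability at least
$$L^{-O(1)}(3\sqrt g)^{-CL/g}\,n^{-\alpha/(1-\delta)}.$$
For small $\delta$ and large $g$, this exceeds $n^{-(\alpha+\beta)/2}$. The lemma follows. ∎

### 4.2 Proof of Theorem 1(2)

Assume $p_1\le p_2$. By the connectedness threshold, we may pass to a subsequence on which
$$p_1\binom nh\ge jL-\sqrt L.\tag{7}$$

Put $p^*=(1+\varepsilon)\hat p$. Decrease $p_1$ to $\min\{p_1,\sqrt{p^*}\}$, and then decrease $p_2$ so that $p_1p_2=p^*$. This preserves (7) and $p_1\le p_2$. The red hypergraph is either unchanged or still whp $j$-connected. So we may assume (1) with $\alpha<\min\{j,2\}$, and we must show that whp red $j$-connectedness implies percolation.

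Let $H$ contain independent hypergraphs $H^1,\dots,H^4$. The first has probabilities $(1-3\delta)p_c$, and the others have probabilities $\delta p_c$. Choose $\delta$ and $\beta$ so that
$$\frac{\alpha}{(1-3\delta)^2}<\beta<\min\{j,2\},\qquad (1-3\delta)j>j-\tfrac12,$$
with $\beta>1$ if $j\ge2$. Let $C$ be given by Lemma 9 for the probabilities $\delta p_c$.

**The case $j=1$.** By Lemma 10, whp $H^1$ has a cluster of size at least $CL$. Apply Lemma 9 in $H^2$, and then the remark following that lemma.

For $j\ge2$ we use links, as in [3]. The *link* of a set $S$ has the edges $e\setminus S$ for $e\supset S$. It has the same $h$ and the same edge probabilities. A merge in the link gives a merge of the corresponding $j$-sets containing $S$.

Call a vertex *good* if all $j$-sets containing it lie in one cluster of $H^1\cup H^2\cup H^3$. We show that a fixed vertex $w$ is whp good.

**The case $j=2$.** Fix a set $Z$ of $\lfloor n/L\rfloor$ vertices other than $w$. The links in $H^1$ of the vertices $u\in Z$, restricted to $[n]\setminus Z$, are independent. Call $u$ *successful* if its restricted link has a cluster of size at least $CL$. By Lemma 10, this has probability $\sigma\ge n^{1-\beta}/2$. So whp at least $\sigma|Z|/2$ vertices are successful.

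By (7), the full red link of $u$ in $H^1$ is whp connected. By Harris's inequality, this remains true conditional on the success of $u$. By Lemma 9 in $H^2$, the link of a successful $u$ therefore percolates in $H^1\cup H^2$ with conditional probability $1-o(1)$.

By Markov's inequality, whp the set $X$ of vertices of $Z$ whose links percolate in $H^1\cup H^2$ has size at least $\sigma|Z|/4\ge CL$. All pairs meeting $X$ lie in one cluster, because the stars at $u$ and $u'$ share the pair $uu'$.

Thus $X$ is already merged in the link of $w$. The red link of $w$ is whp connected, so Lemma 9 in $H^3$ shows that $w$ is whp good.

**The case $j\ge3$.** We use induction on $j$. The pairs $(k,j)$ and $(k-1,j-1)$ have the same $\hat p$. By (7), both colours in the link of $w$ in $H^1$ are whp $(j-1)$-connected. So this link whp percolates, and $w$ is whp good.

**Conclusion for $j\ge2$.** By Markov's inequality, whp at least $n/2$ vertices are good. Any two vertices lie in a common $j$-set, so all $j$-sets containing a good vertex lie in one cluster.

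Every other $j$-set lies in $\Omega(n^h)$ $k$-sets that contain a good vertex. None of these is a blue edge of $H^4$ with probability $\exp(-\Omega(nq_2))=o(n^{-j})$. So whp every $j$-set outside the cluster is joined to it in blue. If red is $j$-connected, then $H$ percolates. ∎

### 4.3 Proof of the second half of Theorem 2

Assume $q_1\le q_2$ and split $H$ as above, now with $\alpha/(1-3\delta)^2<\beta<j$. Fix a set $Z$ of $\lfloor n/L\rfloor$ vertices. The links in $H^1$ of the $(j-1)$-subsets of $Z$, restricted to $[n]\setminus Z$, are independent.

By Lemma 10, the probability that none of them has a cluster of size at least $CL$ is at most $\exp(-n^{j-\beta-o(1)})=o(1)$. By Lemma 9 in $H^2$, such a cluster whp grows to size $n^{1-o(1)}$. ∎

## References

1. M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988).
2. O. Angel and B. Kolesnik, Large deviations for subcritical bootstrap percolation on the Erdős–Rényi graph, *J. Stat. Phys.* 185 (2021).
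3. B. Bollobás, O. Cooley, M. Kang and C. Koch, Jigsaw percolation on random hypergraphs, *J. Appl. Probab.* 54 (2017), 1261–1277.
4. B. Bollobás, O. Riordan, E. Slivken and P. Smith, The threshold for jigsaw percolation on random graphs, *Electron. J. Combin.* 24(2) (2017), P2.36.
5. C. D. Brummitt, S. Chatterjee, P. S. Dey and D. Sivakoff, Jigsaw percolation: What social networks can collaboratively solve a puzzle?, *Ann. Appl. Probab.* 25 (2015), 2013–2038.
6. O. Cooley and A. Gutiérrez, Multi-coloured jigsaw percolation on random graphs, arXiv:1712.00992.
7. O. Cooley, M. Kang and C. Koch, Threshold and hitting time for high-order connectedness in random hypergraphs, *Electron. J. Combin.* 23(2) (2016), P2.48.
8. O. Cooley, T. Kapetanopoulos and T. Makai, The sharp threshold for jigsaw percolation in random graphs, *Adv. Appl. Probab.* 51 (2019); arXiv:1809.01907.
9. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
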